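# An elementary proof of the Hadwiger theorem on convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colesanti, Ludwig and Mussnig classified the continuous, epi-translation and rotation invariant valuations on super-coercive convex functions. We give a short proof of the full theorem, including the existence of functional intrinsic volumes with singular densities. The proof quotes no result on valuations, either on functions or on convex bodies. It rests on one cut-and-paste identity and the Weierstrass approximation theorem.

## 1. Introduction

Let $n\ge2$. Let $\mathrm{Conv}_{\rm sc}$ be the space of proper, lower semicontinuous, convex functions $u:\mathbb R^n\to(-\infty,\infty]$ with $u(x)/|x|\to\infty$ as $|x|\to\infty$, equipped with epi-convergence. A real functional $Z$ on a space of functions is a *valuation* if
$$Z(u)+Z(w)=Z(u\vee w)+Z(u\wedge w)$$
whenever $u$, $w$, their maximum $u\vee w$ and their minimum $u\wedge w$ lie in the space. It is *epi-translation invariant* if it is unchanged by translating the variable and by adding constants. It is *rotation invariant* if $Z(u\circ\vartheta)=Z(u)$ for all $\vartheta\in\mathrm{SO}(n)$.

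For $0\le k<n$, let $D^n_k$ be the set of continuous functions $\zeta$ on $(0,\infty)$ with bounded support such that
$$\lim_{t\to0^+}t^{n-k}\zeta(t)=0\qquad\text{and}\qquad\lim_{t\to0^+}\int_t^\infty r^{n-k-1}\zeta(r)\,dr\ \text{ exists and is finite}.$$
Let $D^n_n=C_c([0,\infty))$. Write $[H]_k$ for the $k$th elementary symmetric function of the eigenvalues of $H$, and $C^2_+$ for the $C^2$ functions on $\mathbb R^n$ with positive definite Hessian.

**Theorem 1** (Colesanti–Ludwig–Mussnig [4]).

(a) *For $0\le k\le n$ and $\zeta\in D^n_k$, the functional*
$$u\mapsto\int_{\mathbb R^n}\zeta(|\nabla u(x)|)\,[\nabla^2u(x)]_{n-k}\,dx\tag{1}$$
*on $\mathrm{Conv}_{\rm sc}\cap C^2_+$ has a unique continuous extension $V_{k,\zeta}$ to $\mathrm{Conv}_{\rm sc}$.*

(b) *A functional $Z:\mathrm{Conv}_{\rm sc}\to\mathbb R$ is a continuous, epi-translation and rotation invariant valuation if and only if $Z=\sum_{k=0}^nV_{k,\zeta_k}$ for some $\zeta_k\in D^n_k$.*

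For $k=0$, the integral (1) is understood as the limit of the integrals over $\{|\nabla u|>\varepsilon\}$.

### Previous proofs

The original proof [4] follows Hadwiger's proof for convex bodies and constructs $V_{k,\zeta}$ by a delicate regularization. Cauchy–Kubota formulas for $V_{k,\zeta}$ were found in [5].

The shorter proof of (b) in [6] follows Klain [8]. It first proves a functional Klain–Schneider theorem, using Klain's theorem, generalized zonoids, the structure theorems of [3] and a result on cylinder functions from [4]. It then classifies smooth valuations by inverting the Abel transform. Finally it passes to the limit, using Knoerr's density theorem for smooth valuations [9] and the formulas of [5].

Knoerr [10] proved both parts using the differential cycle, again by approximation with smooth valuations. The proofs of the related classification of zonal valuations on convex bodies [1, 12] also pass through smooth valuations.

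### What is new

The contribution of this paper is the proof, which has three steps.

1. Products of the difference operators along *hinges* $\max(\ell,0)$, with $\ell$ affine, transform like the absolute value of a determinant (Lemma 2). All the structure theory we need follows from this.
2. After Legendre transformation, a homogeneous rotation invariant valuation is determined by its values on the functions $\max(|x|-t,0)$ (Proposition 6). We prove this directly for continuous valuations, by computing moments.
3. Evaluation on these functions gives both the classification and the existence statement.

The proof needs no smooth valuations, distributions, spherical harmonics, classification of simple valuations or induction on the dimension. The homogeneous decomposition [3], the Cauchy–Kubota formulas [5] and the functional Klain–Schneider theorem [6] are obtained as by-products.

Several ideas are borrowed. The duality is from [2]. The test functions, the Kubota averages, and the transform and truncation in Section 5 are from [4, 5]; see also [1, 10]. Averaging an additive functional over rotations goes back to Hadwiger and is used in [4]. Lemma 2 is a functional form of Euclid's Proposition I.35 on parallelograms, in the spirit of McMullen's polytope algebra [13]. Lemma 3 plays the role of generalized zonoids in [6, 8]. Related determination results, by subspaces and by convex polynomials, were proved in [11] using Goodey–Weil distributions.

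## 2. Standard facts

Let $\mathcal C$ be the space of finite convex functions on $\mathbb R^n$, with locally uniform convergence. Let $\kappa_k$ be the volume of the unit ball in $\mathbb R^k$. Put
$$s_+=\max(s,0),\qquad q(x)=|x|^2/2,\qquad v_t(x)=(|x|-t)_+\quad(t\ge0).$$
Mollifying and adding $\varepsilon q$ shows that the smooth functions in $\mathrm{Conv}_{\rm sc}\cap C^2_+$ are dense in $\mathcal C$.

Besides elementary real and convex analysis, we use two textbook facts.

**(F1)** The Legendre transform $u\mapsto u^*$ is a homeomorphism from $\mathrm{Conv}_{\rm sc}$ onto $\mathcal C$, and $u^{**}=u$ [14, Theorems 7.17, 11.1, 11.8, 11.34].

**(F2)** For a finite convex function $f$ on $\mathbb R^k$, the formula $\mathrm{MA}(f)(B)=\mathrm{vol}_k(\partial f(B))$ defines a Radon measure, the Monge–Ampère measure. It has density $\det\nabla^2f$ if $f\in C^2$. For $\beta\in C_c(\mathbb R^k)$, the integral $M_\beta(f)=\int\beta\,d\mathrm{MA}(f)$ is continuous in $f$ [7, §§1.1–1.2].

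Let $\mathcal V$ be the vector space of continuous valuations $\mu:\mathcal C\to\mathbb R$ with $\mu(f+\ell)=\mu(f)$ for all affine $\ell$.

**Duality.** If $u,w$ are proper, lower semicontinuous and convex, and $u\wedge w$ is convex, then
$$(u\wedge w)^*=u^*\vee w^*,\qquad(u\vee w)^*=u^*\wedge w^*.$$
The first identity is immediate. For the second, let $\ell$ be linear. If the closed sets $\{u-\ell\le t\}$ and $\{w-\ell\le t\}$ are nonempty, then they meet, because their union is convex. Hence $\inf((u\vee w)-\ell)=\inf(u-\ell)\vee\inf(w-\ell)$, as required.

The Legendre transform commutes with rotations and turns epi-translations into additions of affine functions. So $Z$ is a continuous, epi-translation invariant valuation on $\mathrm{Conv}_{\rm sc}$ if and only if $\mu(f)=Z(f^*)$ belongs to $\mathcal V$. Moreover, $Z$ is rotation invariant if and only if $\mu$ is.

**The functional $M_\beta$ is a valuation.** Let $G_u=\beta(\nabla u)$ almost everywhere on $\operatorname{dom}u=\{u<\infty\}$, and $G_u=0$ outside $\operatorname{dom}u$. Since $\partial u^*$ is the inverse of $\partial u$,
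$$M_\beta(u^*)=\int G_u\,dx=\int_{\operatorname{dom}u}\beta(\nabla u)\,dx.\tag{2}$$
We have $G_u=G_w$ almost everywhere on $\{u=w\}$. Considering $\{u\le w\}$ and $\{u>w\}$ separately gives $G_u+G_w=G_{u\vee w}+G_{u\wedge w}$ almost everywhere. By duality, $M_\beta$ is a valuation. By its definition, it is unchanged by adding affine functions and is *$k$-homogeneous*: $M_\beta(sf)=s^kM_\beta(f)$ for $s\ge0$.

Finally, if $f(x)=\phi(|x|)$ is convex on $\mathbb R^k$, then $\partial f$ maps the closed ball of radius $r\ge0$ onto the closed ball whose radius is the right derivative $\phi'(r+)$. Thus
$$\mathrm{MA}(f)(\{|x|\le r\})=\kappa_k\,\phi'(r+)^k.\tag{3}$$

## 3. Hinges

For an affine function $\ell$, call $\ell_+$ a *hinge*, and define an operator on $\mathcal V$ by
$$\Delta_\ell\mu(f)=\mu(f+\ell_+)-\mu(f).$$
These operators commute. We have $\Delta_\ell=0$ if $\ell$ is constant. Also $\Delta_{-\ell}=\Delta_\ell$, because $(-\ell)_+=\ell_+-\ell$.

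**Lemma 2.** *Let $\ell,\lambda,\ell_1,\dots,\ell_k$ be affine and $c\in\mathbb R$.*

(a) *$\Delta_{c\ell}=|c|\Delta_\ell$ and $\Delta_\ell\Delta_{\lambda+c\ell}=\Delta_\ell\Delta_\lambda$.*

(b) *The product $\Delta_{\ell_1}\cdots\Delta_{\ell_k}$ is multiplied by $|\det A|$ when each $\ell_i$ is replaced by $\sum_jA_{ij}\ell_j$, where $A\in\mathrm{GL}(k)$. It is zero if the gradients of the $\ell_i$ are linearly dependent.*

*Proof.* Put $P=0\vee\ell\vee\lambda$ and $Q=\ell\vee\lambda\vee(\ell+\lambda)$. Then
$$\begin{aligned}
P\vee Q&=\ell_++\lambda_+,& P\wedge Q&=\ell\vee\lambda=\ell+(\lambda-\ell)_+,\\
P\vee(Q-\ell)&=\ell_++(\lambda-\ell)_+,\qquad& P\wedge(Q-\ell)&=\lambda_+.
\end{aligned}$$
The two minima follow from distributivity and the inequalities $0\wedge(\ell+\lambda)\le(\ell+\lambda)/2\le\ell\vee\lambda$ and $\ell\wedge(\lambda-\ell)\le\lambda/2\le\lambda_+$. Geometrically, the same two triangles are glued into two different parallelograms.

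For $\mu\in\mathcal V$ we have $\mu(Q-\ell)=\mu(Q)$. Hence
$$\mu(\ell_++\lambda_+)+\mu((\lambda-\ell)_+)=\mu(P)+\mu(Q)=\mu(\ell_++(\lambda-\ell)_+)+\mu(\lambda_+).$$
Applied to the valuations $\mu(f+\cdot)\in\mathcal V$, this gives
$$\Delta_\ell\Delta_\lambda=\Delta_\ell\Delta_{\lambda-\ell}.\tag{4}$$

Taking $\lambda=\ell$ gives $\Delta_\ell^2=0$. Therefore $1+\Delta_{N\ell}=(1+\Delta_\ell)^N=1+N\Delta_\ell$ for $N\in\mathbb N$. So $\Delta_{c\ell}=|c|\Delta_\ell$ for rational $c$, and by continuity for all $c$. For $c\ne0$, replace $\ell$ by $-c\ell$ in (4) and cancel $|c|$. This proves (a).

Part (b) follows by elementary row operations. If the gradients are dependent, such operations make one of the $\ell_i$ constant. ∎

A *hinge sum* is a function $h=\sum_{i=1}^Ns_i(\ell_i)_+$ with $N\ge0$ and $s_i\ge0$. For $I\subseteq\{1,\dots,N\}$, write $s_I=\prod_{i\in I}s_i$ and $\Delta_I=\prod_{i\in I}\Delta_{\ell_i}$. By Lemma 2, for $s\ge0$,
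$$\mu(f+sh)=\prod_{i=1}^N(1+ss_i\Delta_{\ell_i})\,\mu(f)=\sum_Is^{|I|}s_I\,\Delta_I\mu(f).\tag{5}$$
Only sets $I$ with linearly independent gradients contribute. In particular, (5) is a polynomial in $s$ of degree at most $n$.

Let $\mathcal R\subseteq\mathcal C$ be the closed convex cone generated by the hinges and the affine functions. A *convex ridge function* is a function $g(x)=\phi(\langle x,\xi\rangle)$ with $\phi:\mathbb R\to\mathbb R$ convex. By piecewise linear approximation of $\phi$, it is a limit of sums of an affine function and hinges with parallel gradients. Thus $g\in\mathcal R$, and (5) shows that
$$s\mapsto\mu(f+sg)\ \text{ is affine on }[0,\infty)\quad\text{for every }f\in\mathcal C.\tag{6}$$

**Lemma 3.** *If $\mu\in\mathcal V$ vanishes on all hinge sums, then $\mu=0$.*

*Proof.* By continuity, $\mu$ vanishes on $\mathcal R$. Let $p$ be a convex polynomial. Powers of linear forms span all polynomials, so $p(x)=\sum_{i=1}^Np_i(\langle x,\xi_i\rangle)$ with polynomials $p_i$ in one variable. Choose $\phi_i$ with $\phi_i''=|p_i''|$, and put $g_i(x)=\phi_i(\langle x,\xi_i\rangle)$. By (6), the function
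$$(s_1,\dots,s_N)\mapsto\mu\Big(p+\sum_is_ig_i\Big)$$
on $[0,\infty)^N$ is affine in each variable. It vanishes when all $s_i\ge1$, since then every $p_i+s_i\phi_i$ is convex and the argument lies in $\mathcal R$. So it vanishes identically, and $\mu(p)=0$.

It remains to see that convex polynomials are dense in $\mathcal C$. Let $f\in C^2_+$ and $R>0$. By the Weierstrass theorem, there is a polynomial $p$ arbitrarily close to $f$ in the $C^2$ norm on $\{|x|\le R\}$. We may thus assume that $\nabla^2p>0$ there. For $|x|\ge R$ we have $\|\nabla^2p\|\le C(|x|/R)^{\deg p}$. The polynomial $w_N=(|x|/R)^{2N}$ satisfies
$$\nabla^2w_N\ge2NR^{-2}(|x|/R)^{2N-2}\,\mathrm{Id}.$$
So $p+w_N$ is convex on $\mathbb R^n$ for large $N$, while $0\le w_N\le4^{-N}$ on $\{|x|\le R/2\}$. ∎

**Lemma 4.** *For $\mu\in\mathcal V$ there are $k$-homogeneous $\mu_k\in\mathcal V$, $0\le k\le n$, with*
$$\mu(sf)=\sum_{k=0}^ns^k\mu_k(f)\qquad(s\ge0,\ f\in\mathcal C).$$
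*Each $\mu_k(f)$ is a fixed linear combination of $\mu(0),\mu(f),\dots,\mu(nf)$. On hinge sums,*
$$\mu_k(h)=\sum_{|I|=k}s_I\,\Delta_I\mu(0).\tag{7}$$
*Moreover, $\mu_1$ is additive on $\mathcal R$.*

*Proof.* Let $\mu_k(f)$ be the coefficient of $s^k$ in the polynomial of degree at most $n$ that interpolates $s\mapsto\mu(sf)$ at $s=0,\dots,n$. This is a linear combination of the stated kind, so $\mu_k\in\mathcal V$. Formula (7) follows from (5).

For fixed $s$, the valuation $f\mapsto\mu(sf)-\sum_ks^k\mu_k(f)$ vanishes on hinge sums by (5), hence everywhere by Lemma 3. Comparing coefficients shows that $\mu_k$ is $k$-homogeneous. By (7), $\mu_1$ is additive on hinge sums, and so on $\mathcal R$. ∎

**Lemma 5.** *For $\mu\in\mathcal V$ and $1\le k\le n$, the function*
$$a(y)=\Delta_{x_1-y_1}\cdots\Delta_{x_k-y_k}\mu(0),\qquad y\in\mathbb R^k,\tag{8}$$
*is continuous and has compact support.*

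*Proof.* The alternating sum
$$F(g_1,\dots,g_k)=\sum_{I\subseteq\{1,\dots,k\}}(-1)^{k-|I|}\mu\Big(\sum_{i\in I}g_i\Big)$$
is continuous on $\mathcal C^k$ and vanishes if some $g_i=0$. For $g_i=(\ell_i)_+$ it equals $\Delta_{\ell_1}\cdots\Delta_{\ell_k}\mu(0)$. So $a$ is continuous.

Suppose that $a(y)\neq0$ along a sequence with $|y|\to\infty$. We may assume that each coordinate converges in $[-\infty,\infty]$. Choose signs so that each hinge $(\pm(x_i-y_i))_+$ converges in $\mathcal C$. At least one of these hinges is eventually zero on every compact set. Divide that one by $|a(y)|$; it still tends to $0$. By Lemma 2(a), the corresponding values of $F$ are $\pm1$. But they tend to $0$, a contradiction. ∎

## 4. Uniqueness

**Proposition 6.** *Let $1\le k\le n$, and let $\mu\in\mathcal V$ be rotation invariant and $k$-homogeneous. If $\mu(v_t)=0$ for all $t\ge0$, then $\mu=0$.*

*Proof.* **Step 1: $\mu$ vanishes on radial functions.** By piecewise linear approximation, it suffices to treat finite sums $\sum c_iv_{t_i}$ with $c_i\ge0$. We add the terms in increasing order of $t_i$, starting from $\mu(0)=0$.

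Let $t\ge0$ be at least as large as every $t_i$, and put $c=\sum c_i$. Let $f$ be $\sum c_iv_{t_i}$ minus its value on $\{|x|=t\}$. Then $f\le0$ on $\{|x|\le t\}$, and $f=cv_t$ elsewhere. So for $b\ge0$,
$$(f+bv_t)\vee cv_t=(b+c)v_t,\qquad(f+bv_t)\wedge cv_t=f.$$
Since $\mu$ vanishes on nonnegative multiples of $v_t$, we get $\mu(f+bv_t)=\mu(f)$. The claim follows by induction on the number of terms.

**Step 2: the function $a$ in (8) is radial, and $a=0$ implies $\mu=0$.** By rotation invariance,
$$\Delta_{\langle x,\theta_1\rangle-y_1}\cdots\Delta_{\langle x,\theta_k\rangle-y_k}\mu(0)=a(y)\tag{9}$$
whenever $\theta_1,\dots,\theta_k$ are orthonormal and, if $k=n$, positively oriented.

Let $A\in\mathrm O(k)$, with $\det A=1$ if $k=n$. Applying Lemma 2(b) to (8) and then using (9) gives $a(y)=a(Ay)$. Since $n\ge2$, these matrices act transitively on spheres. Hence $a$ is radial.

By Lemma 2(b) and Gram–Schmidt orthonormalization, every $\Delta_{\ell_1}\cdots\Delta_{\ell_k}\mu(0)$ is a multiple of an expression (9). If $a=0$, then $\mu=\mu_k$ vanishes on hinge sums by (7), and so $\mu=0$ by Lemma 3.

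**Step 3: for convex $\phi_1,\dots,\phi_n\in C^2(\mathbb R)$,**
$$\mu\Big(\sum_{i=1}^n\phi_i(x_i)\Big)=\sum_{i_1<\dots<i_k}\int_{\mathbb R^k}a(y)\,\phi_{i_1}''(y_1)\cdots\phi_{i_k}''(y_k)\,dy.\tag{10}$$
First let the $\phi_i$ be convex and piecewise linear, and read $\phi_i''$ as a finite sum of point masses. Then (10) is (7) combined with (9), because products containing two parallel hinges vanish.

For $C^2$ functions, use piecewise linear interpolants on finer and wider grids. The left side converges by continuity of $\mu$. The right side converges, as for Riemann sums, because $a\in C_c(\mathbb R^k)$ by Lemma 5.

**Step 4: $a=0$.** The valuation $\nu=\mu(q+\cdot)\in\mathcal V$ is rotation invariant, and it vanishes on radial functions by Step 1. By Lemma 4, its component $\nu_1$ has the same two properties and is additive on $\mathcal R$.

Fix an integer $j\ge0$. For unit vectors $\theta$, the functions $\langle x,\theta\rangle^{2j+2}$ lie in $\mathcal R$, and $\nu_1$ takes the same value on all of them. It therefore takes this value on their convex combinations and, by continuity, on their mean over the sphere. That mean is radial. Hence $\nu_1(x_1^{2j+2})=0$.

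On the other hand, $\nu_1(x_1^{2j+2})$ is the coefficient of $s$ in $\mu(q+sx_1^{2j+2})$. So (10) gives
$$0=\binom{n-1}{k-1}(2j+2)(2j+1)\int_{\mathbb R^k}a(y)\,y_1^{2j}\,dy.$$
Since $a$ is radial, polar coordinates yield
$$\int_0^\infty a(re_1)\,r^{k-1}\,r^{2j}\,dr=0\qquad\text{for all }j\ge0.$$
Polynomials in $r^2$ are dense in $C([0,R])$ for every $R$, and $a$ is continuous with compact support. Thus $a=0$. ∎

## 5. Classification and existence

For $1\le k\le n$ and $\alpha\in C_c([0,\infty))$, define the Kubota average
$$W_{k,\alpha}(f)=\frac1{\kappa_k}\int_{\mathrm{SO}(n)}M_{\alpha(|\cdot|)}\big((f\circ\vartheta)|_{\mathbb R^k}\big)\,d\vartheta,$$
where $d\vartheta$ is the Haar probability measure. The integrand is jointly continuous in $(f,\vartheta)$ by (F2), and $\mathrm{SO}(n)$ is compact. So by Section 2, $W_{k,\alpha}$ is a rotation invariant, $k$-homogeneous element of $\mathcal V$.

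By (3), the measure $\mathrm{MA}(v_t|_{\mathbb R^k})$ has mass $\kappa_k$ and is concentrated on $\{|x|=t\}$. Hence
$$W_{k,\alpha}(v_t)=\alpha(t).\tag{11}$$

**Theorem 7.** *Let $\mu\in\mathcal V$ be rotation invariant. For $1\le k\le n$, the function $\alpha_k(t)=\mu_k(v_t)$ lies in $C_c([0,\infty))$, and $\mu_k=W_{k,\alpha_k}$. Thus*
$$\mu=\mu(0)+\sum_{k=1}^nW_{k,\alpha_k}.$$

*Proof.* Clearly $\alpha_k$ is continuous. Suppose that $\alpha_k(t)\ne0$ along a sequence $t\to\infty$. Then the functions $|\alpha_k(t)|^{-1/k}v_t$ tend to $0$ in $\mathcal C$, while $\mu_k$ takes the values $\pm1$ on them. This is impossible, so $\alpha_k$ has compact support.

By Lemma 4, $\mu_k$ is rotation invariant. By (11), Proposition 6 applies to $\mu_k-W_{k,\alpha_k}$. ∎

It remains to identify the $W_{k,\alpha}$ with the integrals (1). Fix $1\le k\le n$ and put $m=n-k$. For $\zeta\in D^n_k$ and $t>0$, let
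$$T\zeta(t)=t^m\zeta(t)+m\int_t^\infty r^{m-1}\zeta(r)\,dr.$$
By the definition of $D^n_k$, this extends to a function in $C_c([0,\infty))$.

**Lemma 8.** *The map $T:D^n_k\to C_c([0,\infty))$ is onto. For $\zeta\in D^n_k$ and $f\in\mathcal C\cap C^2$,*
$$\int_{\mathbb R^n}\zeta(|x|)\,[\nabla^2f(x)]_k\,dx=\kappa_n\binom nk\,W_{k,T\zeta}(f).\tag{12}$$

*Proof. Surjectivity.* For $m=0$, the map $T$ is the identity. For $m\ge1$ and $\alpha\in C_c([0,\infty))$, put
$$B(t)=mt^m\int_t^\infty\frac{\alpha(r)}{r^{m+1}}\,dr=m\int_1^\infty\frac{\alpha(tr)}{r^{m+1}}\,dr,\qquad\zeta(t)=\frac{\alpha(t)-B(t)}{t^m}.$$
Both functions have bounded support, and $B'(t)=-mt^{m-1}\zeta(t)$. So $m\int_t^\infty r^{m-1}\zeta(r)\,dr=B(t)$. Since $B(t)\to\alpha(0)$ as $t\to0^+$, we get $\zeta\in D^n_k$ and $T\zeta=\alpha$.

*Formula (12) for $\zeta\in C_c([0,\infty))$.* Consider the rotation invariant valuation $\nu(f)=M_{\zeta(|\cdot|)}(q+f)$ in $\mathcal V$. Since $\det(\mathrm{Id}+sH)=\sum_is^i[H]_i$, the left side of (12) is $\nu_k(f)$. By (3),
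$$\frac{\nu(sv_t)}{\kappa_n}=n\int_0^t\zeta(r)r^{n-1}\,dr+\zeta(t)\big((t+s)^n-t^n\big)+n\int_t^\infty\zeta(r)(r+s)^{n-1}\,dr.$$
As $n\binom{n-1}k=m\binom nk$, the coefficient of $s^k$ on the right is $\binom nkT\zeta(t)$. Theorem 7 now gives (12).

*Formula (12) in general.* Put $\zeta_\varepsilon(t)=\zeta(t\vee\varepsilon)$, so that $\zeta_\varepsilon\in C_c([0,\infty))$. Direct substitution shows that $T\zeta_\varepsilon(t)=T\zeta(t\vee\varepsilon)$. Apply (12) to $\zeta_\varepsilon$ and let $\varepsilon\to0$. All supports stay in a fixed bounded set.

The right side converges because $T\zeta_\varepsilon\to T\zeta$ uniformly and $\nabla^2f$ is locally bounded. The left side converges by dominated convergence, because $|\zeta_\varepsilon(|x|)|\le C|x|^{-m}$ and $m<n$. ∎

**Proof of Theorem 1.** Let $u\in\mathrm{Conv}_{\rm sc}\cap C^2_+$ and $f=u^*$. Then $\nabla u$ is a $C^1$ diffeomorphism of $\mathbb R^n$ with inverse $\nabla f$. Thus $\nabla^2f(\nabla u(x))=(\nabla^2u(x))^{-1}$. In particular, the Legendre transform preserves $\mathrm{Conv}_{\rm sc}\cap C^2_+$. This class is dense in $\mathcal C$, so by (F1) it is dense in $\mathrm{Conv}_{\rm sc}$. Continuous extensions of (1) are therefore unique.

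Since $[H]_{n-k}=\det H\cdot[H^{-1}]_k$, the substitution $y=\nabla u(x)$ turns (1) into
$$\int_{\mathbb R^n}\zeta(|y|)\,[\nabla^2f(y)]_k\,dy.$$
For $k=0$, this is the constant $n\kappa_n\lim_{t\to0^+}\int_t^\infty r^{n-1}\zeta(r)\,dr$, and every real constant arises. For $k\ge1$, formula (12) shows that
$$V_{k,\zeta}(u)=\kappa_n\binom nk\,W_{k,T\zeta}(u^*)\tag{13}$$
is a continuous extension of (1). This proves (a).

By duality, each $V_{k,\zeta}$ is a continuous, epi-translation and rotation invariant valuation. Conversely, let $Z$ be such a valuation, and apply Theorem 7 to $\mu(f)=Z(f^*)$. Choose $\zeta_0\in D^n_0$ with $V_{0,\zeta_0}=\mu(0)$. For $k\ge1$, use Lemma 8 to choose $\zeta_k\in D^n_k$ with $\kappa_n\binom nkT\zeta_k=\alpha_k$. Then (13) gives $Z=\sum_{k=0}^nV_{k,\zeta_k}$. This proves (b). ∎

Formula (13) is the Cauchy–Kubota formula of [5], and Theorem 7 is the dual form of the version of Theorem 1 given there. This follows from (2), since the conjugate of $u^*|_E$ on a subspace $E$ is the projection function $x\mapsto\min_{z\in E^\perp}u(x+z)$.

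## 6. The functional Klain–Schneider theorem

The following result of [6] was not needed above, but it follows quickly from Section 3. A valuation on $\mathrm{Conv}_{\rm sc}$ is *simple* if it vanishes on all functions whose domain has dimension less than $n$.

**Corollary 9.** *A functional $Z$ on $\mathrm{Conv}_{\rm sc}$ is a simple, continuous, epi-translation invariant valuation if and only if there is $a\in C_c(\mathbb R^n)$ such that*
$$Z(u)=\int_{\operatorname{dom}u}a(\nabla u(x))\,dx\qquad\text{for all }u\in\mathrm{Conv}_{\rm sc}.$$

*Proof.* These integrals have the stated properties by Section 2. Conversely, put $\mu(f)=Z(f^*)$ and define $a\in C_c(\mathbb R^n)$ by (8) with $k=n$. Let $\nu=\mu-M_a$.

The conjugate of a sum of fewer than $n$ hinges has lower-dimensional domain. So $\mu$ and $M_a$ vanish on such sums, and $\Delta_I\nu(0)=0$ whenever $|I|<n$.

For $h_y=\sum_{i=1}^n(x_i-y_i)_+$, it also follows that $\mu(h_y)=a(y)$. Since $\partial h_y(y)=[0,1]^n=\partial h_y(\mathbb R^n)$, we have $\mathrm{MA}(h_y)=\delta_y$. Hence
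$$\Delta_{x_1-y_1}\cdots\Delta_{x_n-y_n}\nu(0)=\nu(h_y)=0\qquad\text{for all }y.$$
By Lemma 2(b), $\Delta_I\nu(0)=0$ whenever $|I|=n$. Now (5) and Lemma 3 give $\nu=0$, and (2) completes the proof. ∎
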